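\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bfseries Exact rates of convergence for intersections\\ of Poisson $k$-flats in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
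\maketitle

\begin{abstract}
\noindent
An isometry invariant Poisson process of $k$-flats in $d$-dimensional hyperbolic space is observed in a ball of radius $r$. As $r\to\infty$, the volume of its intersection process of order $m$ is known to be asymptotically Gaussian if $2k\le d+1$, and to have a non-Gaussian infinitely divisible limit otherwise. We determine the exact order of the Kolmogorov and the Wasserstein distance to the limit, for all $d,k,m$ and every intensity. In the Gaussian range it is the order of the standardized third cumulant of the first chaos, for example $r^{-3/2}$ if $2k=d+1$. In the non-Gaussian range it is $e^{-r}$, $re^{-2r}$ or $e^{-2r}$. If $2k=d+2$, $k\le d-2$ and $m\ge2$, there is exactly one intensity at which the rate changes from $e^{-r}$ to $e^{-2r}$. The proofs combine differential equations for characteristic functions with a norm bound for the operator that describes which flats meet.
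\end{abstract}

\section{Introduction and statement of the results}

In hyperbolic space a positive fraction of the volume of a large ball lies near its boundary. Limit theorems of stochastic geometry can therefore look very different from their Euclidean counterparts, and Poisson processes of totally geodesic subspaces are a basic example. Their fluctuations were studied for hyperplanes in \cite{HHT,KRT} and for general dimensions in \cite{BHT,BH}; see also \cite{BHT2} for the limit laws in high dimensions. These papers identify the limit distribution in every case and give upper bounds on the speed of convergence. Here we find the true speed.

Let $d\ge2$, $k\in\{0,\ldots,d-1\}$ and $q:=d-k$. We write $\mu_k$ for the isometry invariant measure on the space of $k$-flats of $\HH^d$, normalized as in Section \ref{sec:flats}. Fix $t>0$ and let $\eta$ be a Poisson process with intensity measure $\mu:=t\mu_k$. Let $B_r$ be the closed ball of radius $r$ around a point $o$, and let $\cH^j$ be the $j$-dimensional Hausdorff measure. For an integer $1\le m\le d/q$ put
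\[
F_r:=\frac1{m!}\sum_{(E_1,\ldots,E_m)\in\eta^m_{\neq}}\cH^{d-mq}(E_1\cap\ldots\cap E_m\cap B_r),\qquad
\widetilde F_r:=\frac{F_r-\EE F_r}{\sqrt{\var F_r}}.
\]
The sum runs over tuples of distinct flats. Here and below, intersections of non-generic dimension are assigned volume zero; almost surely they do not occur. We use the distances
\[
\dd_K(X,Y):=\sup_{y\in\RR}|\PP(X\le y)-\PP(Y\le y)|,\qquad
\dd_W(X,Y):=\int_\RR|\PP(X\le y)-\PP(Y\le y)|\,\dd y
\]
of Kolmogorov and Wasserstein. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide positive constants which may depend on $d,k,m,t$ and on the order of a moment, but not on $r$. Finally, $\omega_j:=2\pi^{j/2}/\Gamma(j/2)$, and $N$ is a standard Gaussian random variable.

We begin with the range $2k\le d+1$. Extending results of Herold, Hug and Th\"ale \cite{HHT}, Betken, Hug and Th\"ale \cite[Theorem 1.2]{BHT} proved a central limit theorem for $\widetilde F_r$ with the following rates in both distances. For $k=0$ their bound is $e^{-(d-1)r/2}$. For $1\le k\le d/2$ it is $e^{-(d+1-2k)r/2}$, with an extra factor $r$ if $d=m=2$. For $2k=d+1$ it is $r^{-1}$ if $m=1$ and $r^{-1/2}$ if $m\ge2$.

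\begin{theorem}[Exact rate in the Gaussian range]\label{thm:G}
Let $2k\le d+1$ and $\diamondsuit\in\{K,W\}$. For all admissible $m$, all $t>0$ and $r\ge1$,
\[
\dd_\diamondsuit(\widetilde F_r,N)\asymp\eps_r:=
\begin{cases}
e^{-(d-1)r/2}&:\ 3k<d+2,\\
r\,e^{-(d-1)r/2}&:\ 3k=d+2,\\
e^{-3(d+1-2k)r/2}&:\ 3k>d+2\text{ and }2k\le d,\\
r^{-3/2}&:\ 2k=d+1.
\end{cases}
\]
\end{theorem}

\begin{remark}
The bounds of \cite{BHT} are thus sharp if $k\le1$ and $m=1$, and in no other case. The true rate does not depend on $m$, and it has an additional transition at $3k=d+2$.
\end{remark}

Now let $2k>d+1$. Let $\zeta$ be a Poisson process on $[0,\infty)$ with intensity function $t\omega_q\cosh^ks\,\sinh^{q-1}s$, and define
\[
Z:=\lim_{T\to\infty}\Big(\sum_{s\in\zeta\cap[0,T]}\cosh^{1-k}s-\frac{t\omega_q}{q}\sinh^qT\Big),\qquad
\widehat F_r:=\frac{(k-1)2^{k-1}}{a_1\omega_k}\,\frac{F_r-\EE F_r}{e^{(k-1)r}},
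\]
where the limit exists in $L^2$ and
\[
a_1:=\frac{t^{m-1}}{(m-1)!}\Big(\frac{\omega_{d+1}}{\omega_{k+1}}\Big)^{m-1}\frac{\omega_{d-mq+1}}{\omega_{k+1}}.
\]
Convergence of $\widehat F_r$ to $Z$ in distribution was proved for $m=1$ in \cite{KRT} (hyperplanes) and in \cite{BHT}. B\"uhler and Hug \cite{BH} extended it to all $m$, which settled the conjecture of \cite{BHT} that asymptotic normality fails in this range. They also obtained upper bounds on the Kolmogorov distance. For $m=1$ their bound is $e^{-\beta r}$ with
$\beta=2(2k-d-1)/(k+d+4)<1$, multiplied by $r$ if $k=3$, and they give related bounds for $m\ge2$.

If $2k=d+2$, $k\le d-2$ and $m\ge2$, the answer involves a number $t_*=t_*(d,m)>0$. It is the unique positive solution of equation \eqref{eq:tstar} below.

\begin{theorem}[Exact rate in the non-Gaussian range]\label{thm:NG}
Let $2k>d+1$ and $\diamondsuit\in\{K,W\}$. For all admissible $m$, all $t>0$ and $r\ge1$,
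\[
\dd_\diamondsuit(\widehat F_r,Z)\asymp\dd_\diamondsuit\big(\widetilde F_r,Z/\sqrt{\var Z}\big)\asymp\eps_r,
\]
where $\eps_r$ is given as follows.
\begin{itemize}
\item[{\rm(i)}] If $k=d-1$ and $m\ge2$, then $\eps_r:=e^{-r}$.
\item[{\rm(ii)}] If $k\le d-2$ or $m=1$, then
\[
\eps_r:=
\begin{cases}
e^{-r}&:\ 2k=d+2,\text{ and }m=1\text{ or }t\neq t_*,\\
e^{-2r}&:\ 2k=d+2,\ m\ge2\text{ and }t=t_*,\\
r\,e^{-2r}&:\ 2k=d+3,\\
e^{-2r}&:\ 2k\ge d+4.
\end{cases}
\]
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] For $m=1$ and $(d,k)=(4,3)$ the exponent $2/11$ of \cite{BH} becomes $1$. For $m=1$ and $2k\ge d+4$, an exponent below $1$ becomes $2$.
\item[(ii)] The intensity $t_*$ comes from a cancellation. The first chaos of $\widehat F_r$ has slightly less variance than $Z$, and at $t=t_*$ the higher chaoses make up this deficit to leading order. For example, $t_*=5/(84\pi)$ if $(d,k,m)=(6,4,2)$.
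\item[(iii)] The upper bound is deduced from an Edgeworth-type expansion around the law of $Z$, see Proposition \ref{prop:edge}.
\end{itemize}
\end{remark}

The bounds in \cite{BHT} rest on square roots of fourth-order integrals, and \cite{BH} treats the higher chaoses as a remainder. To obtain exact rates we have to follow the contribution of the higher chaoses more closely. We use differential equations for characteristic functions, in the manner of Stein and Tikhomirov \cite{Stein,Tikh}, derived by integration by parts on the Poisson space as in \cite{PSTU}. Their error terms are controlled by one geometric estimate, Lemma \ref{lem:op}. At high frequencies we condition on most of the process, so that $F_r$ becomes a sum of independent variables. This idea is familiar from Edgeworth expansions for classical U-statistics \cite{BGZ}, and here it is made possible by large families of mutually disjoint flats. Esseen's smoothing inequality was already applied to this model in \cite{BH}.

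\section{Preliminaries and preparations}

Throughout, $\delta:=2k-d-1=k-1-q$. We write $\|\cdot\|_p$ for $L^p(\PP)$-norms and $\|\cdot\|_{L^p}$ for norms with respect to $\mu$ or its powers.

\subsection{Flats in hyperbolic space}\label{sec:flats}

Let $s(E)$ be the distance from $o$ to a flat $E$. As in \cite{BHT}, the invariant measure $\mu_j$ on $j$-flats is normalized so that its image under $s$ has density $\omega_{d-j}\cosh^js\,\sinh^{d-j-1}s$. Rotations about $o$ act transitively on the $j$-flats at a given distance.

A $j$-flat at distance $s\le r$ meets $B_r$ in a $j$-dimensional ball whose radius $\varrho$ satisfies
\begin{equation}\label{eq:radius}
\cosh\varrho=\frac{\cosh r}{\cosh s},\qquad r-s\le\varrho\le r-s+\log2 .
\end{equation}
This ball has volume $V_j(\cosh\varrho)$, where $V_0:=1$ and $V_j(v):=\omega_j\int_1^v(w^2-1)^{(j-2)/2}\,\dd w$ for $j\ge1$. So $1+V_j(\cosh\varrho)$ is of order $1$, $1+\varrho$ or $e^{(j-1)\varrho}$ according as $j=0$, $j=1$ or $j\ge2$. For $r\ge1$ and $\ell\in\mathbb N$ one has \cite[Lemma 2.4]{BHT}
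\begin{equation}\label{eq:I}
\cI_{j,\ell}(r):=\int\cH^j(E\cap B_r)^\ell\,\mu_j(\dd E)\asymp
\begin{cases}
e^{(d-1)r}&:\ \ell(j-1)<d-1,\\
re^{(d-1)r}&:\ \ell(j-1)=d-1,\\
e^{\ell(j-1)r}&:\ \ell(j-1)>d-1.
\end{cases}
\end{equation}

Let $L$ be a $j$-flat with $q\le j\le d$. For $\mu_k$-almost all $E$, the set $E\cap L$ is empty or a $(j-q)$-flat. The image of $\mu_k$ on the $(j-q)$-flats of $L$ is locally finite and invariant under the isometries of $L\cong\HH^j$. Hence it is a multiple of the invariant measure there, and by invariance the factor does not depend on $L$.

In the Beltrami--Klein model with $o=0$, a $k$-flat $E$ with $s(E)=s>0$ is a Euclidean disc of radius $1/\cosh s$. Its centre is $\theta(E)\tanh s$ for a unit vector $\theta(E)$ orthogonal to the disc. Under $\mu_k$, the direction $\theta(E)$ is uniform and independent of $s(E)$. Every $y\in E$ satisfies
\begin{equation}\label{eq:klein}
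1-|y|^2\le\cosh^{-2}s,\qquad |y-\theta(E)|\le\sqrt{2(1-\tanh s)}\le\sqrt2/\cosh s .
\end{equation}

\subsection{Chaos decomposition and difference operators}

Let $I_n$ denote the $n$-fold Wiener--It\^o integral with respect to $\eta-\mu$. By \cite[Section 2.2]{BHT},
\[
F_r-\EE F_r=\sum_{n=1}^mI_n(f_n),\qquad f_n(E_1,\ldots,E_n)=a_n\cH^{d-nq}(E_1\cap\ldots\cap E_n\cap B_r),
\]
with constants $a_n>0$ that do not depend on $r$, and with $a_1$ as in the introduction. Moreover,
\begin{equation}\label{eq:var}
\var I_n(f_n)=c_nt^{2m-n}\cI_{d-nq,2}(r),\qquad
c_n:=\binom mn^2\frac{n!}{(m!)^2}\Big(\frac{\omega_{d+1}}{\omega_{k+1}}\Big)^{2m-n}\frac{\omega_{d-mq+1}^2}{\omega_{d+1}\,\omega_{d-nq+1}}.
\end{equation}
In particular, $\sigma_r^2:=\var F_r\asymp\cI_{k,2}(r)$. We put $R_r:=\sum_{n\ge2}I_n(f_n)$.

For a functional $H$ of $\eta$ let $D_EH:=H(\eta\cup\{E\})-H(\eta)$. If $H=\sum_{n\ge1}I_n(h_n)$ is a finite sum with symmetric kernels, then $D_EH=\sum_nnI_{n-1}(h_n(E,\cdot))$, and we set
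$\bar D_EH:=\sum_nI_{n-1}(h_n(E,\cdot))$. We need the following standard identities and the Poincar\'e inequality; see \cite[Chapter 18]{LP} and \cite{PSTU,LPS}. For $H$ as above and any $G$ with $G$ and $DG$ square integrable,
\begin{gather}
\EE[HG]=\EE\int\bar D_EH\,D_EG\,\mu(\dd E),\qquad \EE[I_n(h_n)G]=\int h_n\,\EE[D^nG]\,\dd\mu^n,\label{eq:ibp}\\
\|G-\EE G\|_2^2\le\int\|D_EG\|_2^2\,\mu(\dd E).\label{eq:poincare}
\end{gather}
By the diagram formula \cite[Chapter 12]{LP}, a product of multiple integrals with non-negative kernels has non-negative expectation. The kernels $f_n$ are bounded and supported on sets of finite measure, so no questions of integrability arise below.

\subsection{Moment bounds}

For a $j$-flat $L$ and $0\le n\le j/q$, let $J_n(L)$ be the $n$-fold integral of the kernel
$\cH^{j-nq}(L\cap E_1\cap\ldots\cap E_n\cap B_r)$. In particular, $J_0(L)=\cH^j(L\cap B_r)$. Put
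\[
\beta_j:=\max\{j-q-1,(j-1)/2\}.
\]

\begin{lemma}\label{lem:mom}
Let $p\ge2$ and $n\ge1$. If the $j$-flat $L$ meets $B_r$ in a ball of radius $\varrho$, then
\[
\|J_n(L)\|_p\lesssim(1+\varrho)^{1/2}e^{\beta_j\varrho}\lesssim1+\cH^j(L\cap B_r).
\]
\end{lemma}

\begin{proof}
The second inequality holds because $\beta_1=0$ and $\beta_j<j-1$ for $j\ge2$. For the first one we use
\begin{equation}\label{eq:kunita}
\|I_n(h)\|_p\lesssim\|\nu\|_{L^2}+\|\nu\|_{L^p},\qquad\nu(E):=\|I_{n-1}(h(E,\cdot))\|_p .
\end{equation}
(Much finer inequalities of this kind are given in \cite{AK}.) To prove \eqref{eq:kunita}, give the flats independent uniform birth times in $[0,1]$. Then $I_n(h)$ is $n$ times the compensated integral of a predictable process $H(E,\tau)$, namely the conditional expectation of $I_{n-1}(h(E,\cdot))$ given the flats born before time $\tau$. In particular, $\|H(E,\tau)\|_p\le\nu(E)$. Kunita's inequality \cite[Theorem 4.4.23]{App} bounds the $p$-th absolute moment of the compensated integral by a constant times
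\[
\EE\Big(\int_0^1\!\!\int H^2\,\dd\mu\,\dd\tau\Big)^{p/2}+\EE\int_0^1\!\!\int|H|^p\,\dd\mu\,\dd\tau .
\]
Minkowski's inequality now gives \eqref{eq:kunita}.

We argue by induction on $n$. For $J_n(L)$ we have $\nu(E)=\|J_{n-1}(L\cap E)\|_p$. Let $y$ be the distance of $L\cap E$ from the centre of $L\cap B_r$. Then $\nu(E)=0$ if $y>\varrho$. Otherwise the induction hypothesis (or the definition of $J_0$) and \eqref{eq:radius}, applied in $L$, yield
\[
\nu(E)\lesssim1+\cH^{j-q}(L\cap E\cap B_r)\lesssim e^{\beta_j(\varrho-y)}.
\]
By Section \ref{sec:flats}, the image of $\mu$ under $E\mapsto y$ has density $O(e^{(j-1)y})$. For $\ell\in\{2,p\}$ we have $j-1\le\ell\beta_j$, and therefore
\[
\int\nu^\ell\,\dd\mu\lesssim\int_0^\varrho e^{\ell\beta_j(\varrho-y)+(j-1)y}\,\dd y\le\varrho\,e^{\ell\beta_j\varrho}.\qedhere
\]
\end{proof}

Writing $s=s(E)$, we define
\begin{align*}
b(E)&:=\ind\{s\le r\}\big(1+\cH^k(E\cap B_r)\big),\qquad
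b_*(E):=\ind\{s\le r\}(1+r-s)^{1/2}e^{\beta_k(r-s)},\\
\cK(E,E')&:=\ind\{E\cap E'\cap B_r\neq\varnothing\}\big(1+\cH^{k-q}(E\cap E'\cap B_r)\big),
\end{align*}
with the convention $\cK:=0$ if $m=1$. The kernel $\cK$ is symmetric, and $\cK(E,E')\lesssim b(E)$. Lemma \ref{lem:mom}, applied to $L=E$ and $L=E\cap E'$, shows that for $p\ge2$ and almost all $E,E'$,
\begin{equation}\label{eq:Dbounds}
\begin{aligned}
\|D_EF_r\|_p+\|\bar D_EF_r\|_p&\lesssim b(E),\\
\|D_ER_r\|_p+\|\bar D_ER_r\|_p&\lesssim b_*(E),\\
\|D_{E'}D_EF_r\|_p+\|D_{E'}\bar D_EF_r\|_p&\lesssim\cK(E,E').
\end{aligned}
\end{equation}
Here $\bar D F_r$ means $\bar D(F_r-\EE F_r)$. The left side of the last line is unchanged if $F_r$ is replaced by $R_r$. By \eqref{eq:I} we have $\int b^\ell\,\dd\mu\asymp\int f_1^\ell\,\dd\mu\asymp\cI_{k,\ell}(r)$ and $\sup b\lesssim\sigma_r$. Thus \eqref{eq:kunita} and Lemma \ref{lem:mom} also give
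\begin{equation}\label{eq:Fmom}
\|F_r-\EE F_r\|_p\lesssim\|b\|_{L^2}+\|b\|_{L^p}\lesssim\sigma_r .
\end{equation}

\subsection{The intersection operator}

We regard $\cK$ as an integral operator on $L^2(\mu)$ and write $\|\cK\|$ for its norm. Note that $m\ge2$ forces $\delta\ge-1$.

\begin{lemma}\label{lem:op}
Let $m\ge2$ and $r\ge1$. Then
\[
\|\cK\|\lesssim
\begin{cases}
1&:\ \delta=-1,\\
r^2&:\ \delta=0,\\
e^{\delta r}&:\ \delta\ge1.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\mathsf p(s,s')$ be the probability that a uniformly rotated $k$-flat $E$ at distance $s$ meets a fixed $k$-flat $E'$ at distance $s'$. By rotation invariance, $\mathsf p$ is well defined and symmetric. We claim that
\begin{equation}\label{eq:p}
\mathsf p(s,s')\lesssim e^{-(k-1)s'-qs}\qquad\text{for }0<s'\le s .
\end{equation}
In the Beltrami--Klein model, let $y\in E\cap E'$ have Euclidean distance $z$ from the centre of the disc $E'$, whose radius is $a:=1/\cosh s'$. By \eqref{eq:klein},
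\[
a(a-z)\le a^2-z^2=1-|y|^2\le\cosh^{-2}s .
\]
So $y$ is within $1/\cosh s$ of the $(k-1)$-sphere bounding $E'$. By \eqref{eq:klein} again, $\theta(E)$ is within $3/\cosh s$ of that sphere. The sphere can be covered by $O(e^{(k-1)(s-s')})$ balls of radius $1/\cosh s$. The probability that $\theta(E)$ falls into a given ball of radius $4/\cosh s$ is $O(e^{-(d-1)s})$. This proves \eqref{eq:p}.

As $k-q=\delta+1$, relation \eqref{eq:radius} gives $\cK(E,E')\lesssim\kappa(s,s')\ind\{E\cap E'\neq\varnothing,\ s,s'\le r\}$. Here $\kappa(s,s')$ equals $1$, $r$ or $e^{\delta(r-\max\{s,s'\})}$ in the three cases of the lemma. For $w(E):=e^{-(d-1)s(E)/2}$ we obtain from \eqref{eq:p} that
\[
\frac{(\cK w)(E')}{w(E')}\lesssim\int_0^r\kappa(s,s')\,\mathsf p(s,s')\,e^{(d-1)(s+s')/2}\,\dd s
\lesssim\int_0^r\kappa(s,s')\,e^{\delta|s-s'|/2}\,\dd s .
\]
The last integral is $O(1)$ if $\delta=-1$ and at most $r^2$ if $\delta=0$. If $\delta\ge1$, its integrand is $e^{\delta r-\delta(s+s')/2}$. Schur's test completes the proof.
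\end{proof}

\subsection{Characteristic functions and distances}

Let $\phi_X$ be the characteristic function of $X$. Let $G$ be a differentiable function of bounded variation with $G(-\infty)=0$, $G(\infty)=1$ and Fourier--Stieltjes transform $\widehat G$. Esseen's inequality \cite[Chapter V, Theorem 2]{Petrov} states that, for $T>0$,
\begin{equation}\label{eq:esseen}
\sup_y|\PP(X\le y)-G(y)|\lesssim\int_{-T}^T\frac{|\phi_X(\xi)-\widehat G(\xi)|}{|\xi|}\,\dd\xi+\frac{\sup|G'|}{T}.
\end{equation}
For lower bounds we use that, for every $\chi\in C_c^\infty(\RR)$ and $\diamondsuit\in\{K,W\}$,
\begin{equation}\label{eq:test}
\Big|\int\chi(\xi)\big(\phi_X(\xi)-\phi_Y(\xi)\big)\,\dd\xi\Big|\le C_\chi\,\dd_\diamondsuit(X,Y).
\end{equation}
Indeed, the left side equals $|\EE h(X)-\EE h(Y)|$ for the Schwartz function $h(y)=\int\chi(\xi)e^{\ii\xi y}\,\dd\xi$, and $h'\in L^1\cap L^\infty$.

Both $N$ and $Z$ have bounded densities (for $Z$ see \eqref{eq:psi}). If $r\ge1$ stays bounded, then $\PP(F_r=0)$ stays away from zero, so all distances in Theorems \ref{thm:G} and \ref{thm:NG} are of order one. From now on we may therefore assume that $r$ is large.

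\section{Proof of Theorem \ref{thm:G}}

Let $2k\le d+1$ and $\vartheta_r:=\|\cK\|/\sigma_r$. From \eqref{eq:I} we read off
\begin{equation}\label{eq:lyap}
\sigma_r^{-3}\int b^3\,\dd\mu\asymp\sigma_r^{-3}\int f_1^3\,\dd\mu\asymp\eps_r,\qquad\sup b=o(\sigma_r).
\end{equation}
If $m=1$, then $\vartheta_r=0$. If $m\ge2$, then $2k\in\{d,d+1\}$, and Lemma \ref{lem:op} gives $\vartheta_r\lesssim e^{-(d-1)r/2}$ and $\vartheta_r\lesssim r^2e^{-(d-1)r/2}$, respectively. For $2k=d$, the rate $\eps_r$ equals $e^{-r/2}$, $re^{-3r/2}$ or $e^{-3r/2}$ according as $d=2$, $d=4$ or $d\ge6$. Hence
\begin{equation}\label{eq:theta}
\vartheta_r\lesssim\eps_r\ \text{ in all cases},\qquad r\vartheta_r\lesssim\eps_r\ \text{ unless }d=m=2 .
\end{equation}

\paragraph{Step 1: The Wasserstein upper bound.}
We use the second-order Poincar\'e inequalities of Last, Peccati and Schulte \cite[Theorems 1.1 and 1.2]{LPS}. After an application of the Cauchy--Schwarz inequality they read as follows. Let $H$ have mean zero and variance one. Suppose that $\|D_EH\|_4\le u(E)$ and $\|D_{E'}D_EH\|_4\le\mathcal U(E,E')\le u(E)$, with $u\in L^2(\mu)$ and $\mathcal U$ symmetric. Then
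\begin{align}
\dd_W(H,N)&\lesssim\|\mathcal Uu\|_{L^2}+\|u\|_{L^3}^3,\label{eq:LPSW}\\
\dd_K(H,N)&\lesssim\|\mathcal Uu\|_{L^2}+\|H\|_4\|u\|_{L^3}^3+\|u\|_{L^4}^2+\Big(\int u^2\,\mathcal Uu\,\dd\mu\Big)^{1/2}.\label{eq:LPSK}
\end{align}
For $H=\widetilde F_r$, by \eqref{eq:Dbounds}, we can take $u$ and $\mathcal U$ to be constant multiples of $b/\sigma_r$ and $\cK/\sigma_r$. So \eqref{eq:LPSW} gives $\dd_W(\widetilde F_r,N)\lesssim\vartheta_r+\eps_r\lesssim\eps_r$.

\paragraph{Step 2: The case $d=m=2$.}
Here $\|\cK\|\lesssim1$, $\sigma_r^2\asymp e^r$ and $\int b^\ell\,\dd\mu\asymp e^r$ for every $\ell$. Together with \eqref{eq:Fmom}, this shows that each term in \eqref{eq:LPSK} is $O(e^{-r/2})$. On the other hand, $F_r$ is an integer, so $\widetilde F_r$ takes its values in a lattice of span $1/\sigma_r$. A gap of this lattice near the origin has Gaussian measure of order $1/\sigma_r$, and the expected distance from $N$ to the lattice is of the same order. Both distances are therefore at least of order $1/\sigma_r\asymp\eps_r$. We exclude the case $d=m=2$ from now on.

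\paragraph{Step 3: A differential equation.}
Let $\phi$ be the characteristic function of $\widetilde F_r$, and put $A_E:=D_E\widetilde F_r$, $\bar A_E:=\bar D_E\widetilde F_r$ and
\[
G(\xi):=\int(e^{\ii\xi A_E}-1)\bar A_E\,\mu(\dd E).
\]
By \eqref{eq:ibp}, $\phi'(\xi)=\ii\,\EE[G(\xi)e^{\ii\xi\widetilde F_r}]$ and $\EE\int A_E\bar A_E\,\mu(\dd E)=1$. Thus
\begin{equation}\label{eq:ode}
\phi'(\xi)=(-\xi+\alpha(\xi))\phi(\xi)+\rho(\xi),
\end{equation}
where
\[
\alpha(\xi):=\ii\,\EE\int(e^{\ii\xi A_E}-1-\ii\xi A_E)\bar A_E\,\mu(\dd E),\qquad
|\rho(\xi)|\le\|G(\xi)-\EE G(\xi)\|_2 .
\]
From \eqref{eq:Dbounds} and \eqref{eq:lyap} we get $|\alpha(\xi)|\lesssim\eps_r\xi^2$. Furthermore,
\[
|D_{E'}G(\xi)|\le|\xi|\int\big(|D_{E'}A_E||\bar A_E|+|A_E||D_{E'}\bar A_E|+|D_{E'}A_E||D_{E'}\bar A_E|\big)\,\mu(\dd E).
\]
By the inequalities of Minkowski and Cauchy--Schwarz, \eqref{eq:Dbounds} and $\cK(E,E')\lesssim b(E)$, it follows that $\|D_{E'}G(\xi)\|_2\lesssim|\xi|\sigma_r^{-2}(\cK b)(E')$. Now \eqref{eq:poincare} gives $|\rho(\xi)|\lesssim|\xi|\vartheta_r$.

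Choose $T=c/\eps_r$ with $c>0$ so small that $|\alpha(\xi)|\le\xi/2$ on $[0,T]$, and put $\Psi(\xi):=-\xi^2/2+\int_0^\xi\alpha(y)\,\dd y$. Then $\operatorname{Re}(\Psi(\xi)-\Psi(y))\le-(\xi^2-y^2)/4$ for $0\le y\le\xi\le T$. Solving \eqref{eq:ode}, we obtain for $\xi\in[0,T]$ that
\begin{equation}\label{eq:solved}
|\phi(\xi)-e^{\Psi(\xi)}|=\Big|\int_0^\xi e^{\Psi(\xi)-\Psi(y)}\rho(y)\,\dd y\Big|
\lesssim\vartheta_r\int_0^\xi ye^{-(\xi^2-y^2)/4}\,\dd y\lesssim\vartheta_r\min\{1,\xi^2\}.
\end{equation}

\paragraph{Step 4: The Kolmogorov upper bound.}
On $[0,T]$ we have $|e^{\Psi(\xi)}-e^{-\xi^2/2}|\lesssim\eps_r\xi^3e^{-\xi^2/4}$. Negative $\xi$ are covered by complex conjugation. By \eqref{eq:esseen}, \eqref{eq:solved} and \eqref{eq:theta},
\[
\dd_K(\widetilde F_r,N)\lesssim\eps_r+\vartheta_r(1+\log T)\lesssim\eps_r+r\vartheta_r\lesssim\eps_r .
\]

\paragraph{Step 5: The lower bounds.}
Let $M_r:=\EE\int A_E^2\bar A_E\,\mu(\dd E)$. All kernels are non-negative, so the diagram formula gives $M_r\ge\sigma_r^{-3}\int f_1^3\,\dd\mu\gtrsim\eps_r$. By \eqref{eq:lyap} we have $\sigma_r^{-4}\int b^4\,\dd\mu=o(\eps_r)$. Hence $\alpha(\xi)=-\frac\ii2M_r\xi^2+o(\eps_r)$, locally uniformly in $\xi$. Since $\vartheta_r=o(\eps_r)$, relation \eqref{eq:solved} yields
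\[
\phi(\xi)-e^{-\xi^2/2}=-\frac\ii6M_r\,\xi^3e^{-\xi^2/2}+o(\eps_r),
\]
again locally uniformly. Apply \eqref{eq:test} with a non-zero $\chi\ge0$ supported in $(0,\infty)$. This gives $\dd_\diamondsuit(\widetilde F_r,N)\gtrsim\eps_r$ for both distances.\qed

\section{Proof of Theorem \ref{thm:NG}}

Let $\delta\ge1$. Then $k\ge3$, and $k=3$ occurs only for $d=4$, where $\eps_r=e^{-r}$. In all cases $e^{-2r}\lesssim\eps_r\lesssim e^{-r}$, and $e^{-qr}\lesssim\eps_r$ if $m\ge2$.

Put $g(E):=\cosh^{1-k}s(E)$. Then $g\in L^2(\mu)$, and $Z$ has the law of $I_1(g)$. Its characteristic function is $\psi(\xi)=\exp\int(e^{\ii\xi g}-1-\ii\xi g)\,\dd\mu$. For large $|\xi|$, the set $\{1\le|\xi|g\le2\}$ has measure of order $|\xi|^{(d-1)/(k-1)}\ge|\xi|$. Hence, as observed in \cite{BH}, there is $c>0$ such that
\begin{equation}\label{eq:psi}
|\psi(\xi)|\lesssim e^{-c|\xi|}.
\end{equation}

\subsection{Asymptotic variance}

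Define
\[
x:=\cosh r,\qquad\tau_r:=\frac{a_1\omega_k}{k-1}\,x^{k-1},\qquad U(v):=\frac{(k-1)V_k(v)}{\omega_kv^{k-1}}\quad(v\ge1),
\]
and $U(v):=0$ for $0<v<1$. With $U_r(E):=U(x/\cosh s(E))$ we have $f_1/\tau_r=gU_r$. For $v\ge1$,
\[
1-U(v)=v^{1-k}+(k-1)v^{1-k}\int_1^vw^{k-2}\big(1-(1-w^{-2})^{(k-2)/2}\big)\,\dd w .
\]
Thus $0\le U<1$. If $k\ge4$, then $v^2(1-U(v))\to\alpha_k:=\frac{(k-1)(k-2)}{2(k-3)}$ as $v\to\infty$, so that $1-U(v)\asymp\min\{1,v^{-2}\}$. If $k=3$, then $1-U(v)\lesssim\min\{1,v^{-3/2}\}$.

Suppose that $\delta=1$, $q\ge2$ and $m\ge2$. Then $d=2q+2\ge6$, and $d-nq\in\{0,2\}$ for $2\le n\le m$. For $j\in\{0,2\}$ set
\[
\Theta_j:=\omega_{d-j}\int_1^\infty V_j(v)^2v^{-d}\,\dd v,\qquad
\Theta_*:=\frac{\omega_q\omega_k^2}{(k-1)^2}\int_0^\infty(1-U(v)^2)\,\dd v .
\]
These numbers are positive and finite. We define $t_*$ as the solution $t>0$ of
\begin{equation}\label{eq:tstar}
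\sum_{n=2}^mc_n\Theta_{d-nq}\,t^{1-n}=c_1\Theta_* .
\end{equation}
It exists and is unique, since the left side decreases strictly from $\infty$ to $0$. For $(d,k,m)=(6,4,2)$ one finds $c_2/c_1=5/6$, $\Theta_2=4\pi^4/15$ and $\Theta_*=56\pi^5/15$, so that $t_*=5/(84\pi)$.

\begin{lemma}\label{lem:var}
Let $w_r:=\sigma_r^2/\tau_r^2-\var Z$.
\begin{itemize}
\item[{\rm(a)}] Let $\ell\ge3$. If $k=3$, then $\int g^\ell(1-U_r^\ell)\,\dd\mu\lesssim x^{-3/2}$. If $k\ge4$, then
\[
x^2\int g^\ell(1-U_r^\ell)\,\dd\mu\longrightarrow\ell\alpha_k\int g^\ell\cosh^2s\,\dd\mu<\infty\qquad\text{as }r\to\infty .
\]
\item[{\rm(b)}] We have $\var R_r/\tau_r^2\lesssim e^{-r}$ and $|w_r|\lesssim\eps_r$.
\item[{\rm(c)}] In case {\rm(ii)} of Theorem \ref{thm:NG}, if $\eps_r$ is $e^{-r}$ or $re^{-2r}$, then $|w_r|\asymp\eps_r$ for large $r$.
\end{itemize}
\end{lemma}

\begin{proof}
In the variable $u=\cosh s$, the measure $g^2\,\dd\mu$ becomes $t\omega_qu^{-1-\delta}\varkappa(u)\,\dd u$ on $(1,\infty)$, where $\varkappa(u):=(1-u^{-2})^{(q-2)/2}$. Also $g=u^{1-k}$. Part (a) follows from the estimates for $1-U$ and dominated convergence.

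We have $w_r=\Sigma_r-\Delta_r$, where $\Sigma_r:=\var R_r/\tau_r^2$ and
\[
\Delta_r:=\int g^2(1-U_r^2)\,\dd\mu=t\omega_q\int_1^\infty\big(1-U(x/u)^2\big)u^{-1-\delta}\varkappa(u)\,\dd u .
\]
The estimates for $1-U$ show that $\Delta_r$ is of order $e^{-r}$, $re^{-2r}$ or $e^{-2r}$ according as $\delta=1$, $\delta=2$ or $\delta\ge3$. If $m=1$, then $\Sigma_r=0$. If $m\ge2$, then \eqref{eq:I} and \eqref{eq:var} show that $\Sigma_r$ is of order $e^{-\delta r}$, $re^{-\delta r}$ or $e^{-2qr}$ according as $\delta<2q$, $\delta=2q$ or $\delta>2q$. So $\Sigma_r\lesssim e^{-r}$ always, and $\Sigma_r\lesssim e^{-2r}$ if $q\ge2$ and $\delta\ge2$. This proves (b) and (c), except when $\delta=1$, $q\ge2$ and $m\ge2$.

In the remaining case $k\ge4$ and $|\varkappa(u)-1|\lesssim u^{-2}$. Replacing $\varkappa$ by $1$ and extending the integration to $(0,\infty)$ changes $\Delta_r$ by $O(x^{-2})$. Hence
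\[
\Delta_r=\frac{t\omega_q}{x}\int_0^\infty(1-U(v)^2)\,\dd v+O(x^{-2}).
\]
For $j\in\{0,2\}$ we have $V_j(v)^2v^{-d}\lesssim v^{-4}$. The substitution $v=x/\cosh s$ therefore gives
\[
\cI_{j,2}(r)=\omega_{d-j}\,x^{d-1}\int_1^xV_j(v)^2v^{-d}\Big(1-\frac{v^2}{x^2}\Big)^{(d-j-2)/2}\dd v=x^{d-1}\big(\Theta_j+O(x^{-2})\big).
\]
Using \eqref{eq:var}, $ta_1^2=c_1t^{2m-1}$ and $2(k-1)=d$, we arrive at
\[
w_r=\frac{t(k-1)^2}{c_1\omega_k^2\,x}\Big(\sum_{n=2}^mc_n\Theta_{d-nq}\,t^{1-n}-c_1\Theta_*\Big)+O(x^{-2}).
\]
The bracket vanishes precisely for $t=t_*$.
\end{proof}

We shall prove that $\dd_\diamondsuit(Y_r,Z)\asymp\eps_r$ for
\[
Y_r:=(1+\gamma_r)\frac{F_r-\EE F_r}{\tau_r},\qquad\text{whenever }\gamma_r=O(\eps_r).
\]
This covers $\widehat F_r$, for which $\gamma_r=O(e^{-2r})$. By Lemma \ref{lem:var}(b) it also covers $\sqrt{\var Z}\,\widetilde F_r$. We take $r$ so large that $|\gamma_r|\le1/10$, and we write
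\[
Y_r=X+R,\qquad X:=I_1(g_r),\qquad g_r:=(1+\gamma_r)gU_r,\qquad R:=(1+\gamma_r)R_r/\tau_r .
\]
Let $\phi_r$ and $\psi_r$ be the characteristic functions of $Y_r$ and $X$. Put $A_E:=D_ER$ and $\bar A_E:=\bar D_ER$.

\subsection{Low frequencies}

With $e_3(y):=e^y-1-y-y^2/2$, we introduce the entire functions
\begin{align*}
\Lambda_r^0(z)&:=\frac{z^2}{2}(\var Y_r-\var Z)+\int\big(e_3(zg_r)-e_3(zg)\big)\,\dd\mu,\\
Q_r(z)&:=\frac{1+\gamma_r}{\tau_r}\sum_{n=2}^m\int f_n\,(e^{zg_r}-1)^{\otimes n}\,\dd\mu^n,
\qquad\Lambda_r(z):=\Lambda_r^0(z)+zQ_r(z).
\end{align*}

\begin{lemma}\label{lem:low}
Let $z\in\mathbb C$ and $z_+:=\max\{\operatorname{Re}z,0\}$. Then
\begin{equation}\label{eq:Lambda}
|\Lambda_r^0(z)|\lesssim\eps_r(|z|^2+|z|^3)e^{1.1z_+},\qquad
|Q_r(z)|\lesssim e^{-qr}(|z|^2+|z|^m)e^{2mz_+}.
\end{equation}
Moreover, for real $\xi$ with $|\xi|\le r^2$,
\begin{equation}\label{eq:low}
\big|\phi_r(\xi)-\psi(\xi)\big(1+\Lambda_r(\ii\xi)\big)\big|\lesssim\xi^2\eps_re^{-r/4}.
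\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:var}, both $\var Y_r-\var Z$ and $\int g^2|g_r-g|\,\dd\mu$ are $O(\eps_r)$. Since
$|e_3(zg_r)-e_3(zg)|\le|z|^3e^{1.1z_+}g^2|g_r-g|$, the first bound in \eqref{eq:Lambda} follows. With $v:=\var R\lesssim e^{-r}$, the definition of $\Lambda_r^0$ gives
\begin{equation}\label{eq:exact}
e^{-v\xi^2/2}\psi_r(\xi)=\psi(\xi)\exp\Lambda_r^0(\ii\xi).
\end{equation}
If $m=1$, then $v=0$, $Q_r=0$ and $\phi_r=\psi_r$, so the lemma follows. Let $m\ge2$.

\emph{Three estimates.} We have $g_r\lesssim b/\tau_r$, $b_*\lesssim b$ and $\cK(E,E')\lesssim b_*(E)$, and $b\asymp e^{(k-1)(r-s)}$ on $\{s\le r\}$. Also $k-1-\beta_k=\min\{q,(k-1)/2\}\ge(q+1)/2$. Integration over $s$ gives
\begin{equation}\label{eq:bstar}
\|b_*\|_{L^2}\lesssim\tau_r\,re^{-r/2},\qquad\int b\,b_*^2\,\dd\mu\lesssim\tau_r^3\,re^{-(q+1)r}.
\end{equation}
Lemma \ref{lem:op} gives $\|\cK\|/\tau_r\lesssim e^{-qr}$. Let $h$ be a deterministic function with $|h|\le Cg_r$. The random variable $P_h:=\int h(E)\bar A_E\,\mu(\dd E)$ is centred, and by \eqref{eq:poincare} and \eqref{eq:Dbounds},
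\begin{equation}\label{eq:P}
\|P_h\|_2\lesssim C\tau_r^{-2}\|\cK b\|_{L^2}\lesssim Ce^{-qr}.
\end{equation}
The random variable $S:=\int A_E\bar A_E\,\mu(\dd E)$ has mean $v$. The product rule for $D$ gives $\|D_{E'}S\|_2\lesssim\tau_r^{-2}(\cK b_*)(E')$, so that
\begin{equation}\label{eq:S}
\|S-v\|_2\lesssim\tau_r^{-2}\|\cK b_*\|_{L^2}\lesssim re^{-(q+1/2)r}.
\end{equation}

\emph{The bound for $Q_r$.} The component of $P_{g_r}$ in the chaos of order $n-1$ has the kernel $(1+\gamma_r)\tau_r^{-1}\int g_r(E)f_n(E,\cdot)\,\mu(\dd E)$. By \eqref{eq:P}, this kernel has $L^2$-norm $O(e^{-qr})$. As $\|g_r\|_{L^2}\lesssim1$, it follows that $\tau_r^{-1}\int f_n\,g_r^{\otimes n}\,\dd\mu^n\lesssim e^{-qr}$. Together with $|e^{zg_r}-1|\le|z|e^{2z_+}g_r$, this proves the second bound in \eqref{eq:Lambda}.

\emph{Interpolation.} Fix $\xi\in\RR$. Put $h:=e^{\ii\xi g_r}-1$ and $\Phi(\lambda):=\EE e^{\ii\xi(X+\lambda R)}$ for $\lambda\in[0,1]$. By \eqref{eq:ibp},
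\[
\Phi'(\lambda)=\ii\xi\,\EE\Big[e^{\ii\xi(X+\lambda R)}\int\big(e^{\ii\xi(g_r(E)+\lambda A_E)}-1\big)\bar A_E\,\mu(\dd E)\Big].
\]
We have
\[
\big|e^{\ii\xi(g_r+\lambda A)}-1-h-\ii\xi\lambda A\big|\le\xi^2(g_r|A|+A^2).
\]
By \eqref{eq:Dbounds} and \eqref{eq:bstar}, the inner integral therefore equals $P_h+\ii\xi\lambda S$, up to an error with $L^1(\PP)$-norm $O(\xi^2re^{-(q+1)r})$. We replace $S$ by $v$, using \eqref{eq:S}. In the term containing $P_h$ we replace $X+\lambda R$ by $X$, which changes $\Phi'$ by at most $\xi^2\|P_h\|_2\|R\|_2\lesssim|\xi|^3e^{-(q+1/2)r}$. Since $D_Ee^{\ii\xi X}=h(E)e^{\ii\xi X}$, the two identities in \eqref{eq:ibp} give
\[
\EE[P_he^{\ii\xi X}]=\EE[Re^{\ii\xi X}]=\psi_r(\xi)Q_r(\ii\xi),
\]
and by \eqref{eq:P} this quantity is $O(|\xi|e^{-qr})$. We have shown that
\[
\Phi'(\lambda)=-\lambda v\xi^2\,\Phi(\lambda)+\ii\xi\,\psi_r(\xi)Q_r(\ii\xi)+O\big((\xi^2+|\xi|^3)e^{-(q+1/3)r}\big).
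\]
Multiply by $e^{-v\xi^2(1-\lambda^2)/2}$, which lies in $[1-v\xi^2,1]$, and integrate over $[0,1]$. This yields
\[
\phi_r(\xi)=e^{-v\xi^2/2}\psi_r(\xi)+\ii\xi\,\psi_r(\xi)Q_r(\ii\xi)+O\big((\xi^2+\xi^4)e^{-(q+1/3)r}\big).
\]
For $|\xi|\le r^2$, relations \eqref{eq:exact} and \eqref{eq:Lambda} show that
\[
e^{-v\xi^2/2}\psi_r(\xi)=\psi(\xi)\big(1+\Lambda_r^0(\ii\xi)\big)+O(\xi^2r^8\eps_r^2),\qquad
\psi_r(\xi)=\psi(\xi)+O(r^6e^{-r}).
\]
Since $e^{-qr}\lesssim\eps_r$, this proves \eqref{eq:low}.
\end{proof}

\subsection{High frequencies}

\begin{lemma}\label{lem:high}
If $r^2\le|\xi|\le e^{3(k-1)r/4}$, then $|\phi_r(\xi)|\lesssim e^{-3r}$.
\end{lemma}

\begin{proof}
Define $a$ by $e^{(k-1)a}=2^k|\xi|$. Then $a\le3r/4+2$, so $U_r\to1$ uniformly on $\{a\le s\le a+1\}$. Hence there is a constant $c_0>0$ such that $c_0\le|\xi|g_r\le1$ on this set, for large $r$.

Choose $M\asymp e^{(d-1)a}$ unit vectors $\theta_1,\ldots,\theta_M$ at mutual distances at least $10e^{-a}$. Note that $M\gtrsim|\xi|\ge r^2$. The cells
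\[
C_j:=\{E:a\le s(E)\le a+1,\ |\theta(E)-\theta_j|\le e^{-a}\}
\]
all have the same measure $\mu_0\asymp1$. By \eqref{eq:klein}, every flat in $C_j$ lies within Euclidean distance $4e^{-a}$ of $\theta_j$. So flats from different cells are disjoint.

Let $\eta_j$ be the restriction of $\eta$ to $C_j$, and let $\eta'$ be its restriction to the complement of $C:=\bigcup_jC_j$. A tuple of flats with non-empty intersection involves at most one cell. Therefore
\[
Y_r(\eta)=Y_r(\eta')+\sum_{j=1}^M\Xi_j,\qquad\Xi_j:=Y_r(\eta'\cup\eta_j)-Y_r(\eta'),
\]
and the $\Xi_j$ are conditionally independent given $\eta'$. Put $y(E):=(D_EY_r)(\eta')$. We distinguish whether $\eta_j$ has no point, one point or more points, and we use the inequality
$|c+e^{\ii y}|\le1+c-\frac{c}{1+c}(1-\cos y)$ with $c=1/\mu_0$. This gives
\begin{align}
\big|\EE[e^{\ii\xi\Xi_j}\mid\eta']\big|
&\le e^{-\mu_0}\int_{C_j}\big|\mu_0^{-1}+e^{\ii\xi y(E)}\big|\,\mu(\dd E)+1-e^{-\mu_0}(1+\mu_0)\notag\\
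&\le1-\frac{e^{-\mu_0}}{1+\mu_0}\int_{C_j}\big(1-\cos(\xi y(E))\big)\,\mu(\dd E).\label{eq:cell}
\end{align}

Call $E\in C$ \emph{bad} if $|y(E)-g_r(E)|>g_r(E)/2$. If $E$ is not bad, then $c_0/2\le|\xi y(E)|\le3/2$. Let $E\in C_j$. The event $\{\eta_j=\varnothing\}$ is independent of $\eta'$, and on this event $y(E)=(D_EY_r)(\eta)=g_r(E)+A_E$. By Markov's inequality and \eqref{eq:Dbounds}, for almost all $E\in C$,
\[
\PP(E\text{ is bad})\le e^{\mu_0}\,\PP\big(|A_E|>g_r(E)/2\big)\lesssim\Big(\frac{b_*(E)}{b(E)}\Big)^{13}\lesssim e^{-3r}.
\]
In the last step we used $k-1-\beta_k\ge1$ and $r-s(E)\ge r/4-3$. Hence, outside an event of probability $O(e^{-3r})$, the bad flats make up at most half of the measure of $C$. In that case, by \eqref{eq:cell}, the product of the conditional characteristic functions has modulus at most $e^{-c'M}$ for a constant $c'>0$. As $M\gtrsim r^2$, the lemma follows.
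\end{proof}

\subsection{The upper bounds}

Define the real function
\[
H_r(y):=\frac1{2\pi}\int_\RR e^{-\ii\xi y}\,\frac{\psi(\xi)\Lambda_r(\ii\xi)}{-\ii\xi\,\eps_r}\,\dd\xi .
\]

\begin{proposition}[Edgeworth-type expansion]\label{prop:edge}
The functions $H_r$ and $H_r'$ are bounded in $L^1(\RR)\cap L^\infty(\RR)$, uniformly for large $r$, and
\[
\sup_{y\in\RR}\big|\PP(Y_r\le y)-\PP(Z\le y)-\eps_rH_r(y)\big|\lesssim\eps_re^{-r/5}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:Lambda} and Cauchy's estimate, the entire function $\Lambda_r(z)/(\eps_rz)$ and its derivative grow at most polynomially on the imaginary axis, uniformly in $r$. We also have \eqref{eq:psi} and $|\psi'(\xi)|\le|\xi||\psi(\xi)|\var Z$. So the Fourier transforms of $H_r$ and $H_r'$, and their first derivatives, decay exponentially, uniformly in $r$. The $L^\infty$-bounds follow by Fourier inversion. The $L^1$-bounds follow from the Cauchy--Schwarz inequality and Plancherel's theorem.

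The function $G(y):=\PP(Z\le y)+\eps_rH_r(y)$ has a uniformly bounded derivative, and $\widehat G(\xi)=\psi(\xi)(1+\Lambda_r(\ii\xi))$. We apply \eqref{eq:esseen} with $T:=e^{r/4}/\eps_r$. Then $T\le e^{9r/4}$, and $T=e^{5r/4}$ if $k=3$, so that $T\le e^{3(k-1)r/4}$ in all cases. By Lemma \ref{lem:low}, the range $|\xi|\le r^2$ contributes $O(r^4\eps_re^{-r/4})$. By Lemma \ref{lem:high} and \eqref{eq:psi}, the range $r^2\le|\xi|\le T$ contributes $O(re^{-3r})$. Both terms, as well as $1/T$, are $O(\eps_re^{-r/5})$.
\end{proof}

Proposition \ref{prop:edge} gives $\dd_K(Y_r,Z)\lesssim\eps_r$ at once. For the Wasserstein distance we split the defining integral at $|y|=e^{r/10}$. The inner part is at most
\[
\eps_r\int_\RR|H_r(y)|\,\dd y+O(e^{r/10}\eps_re^{-r/5})\lesssim\eps_r .
\]
By \eqref{eq:Fmom} and \eqref{eq:kunita}, all moments of $Y_r$ and $Z$ are bounded uniformly in $r$. So the outer part is $O(e^{-3r})$, and $\dd_W(Y_r,Z)\lesssim\eps_r$.

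\subsection{The lower bounds}

Suppose that $\dd_\diamondsuit(Y_r,Z)=o(\eps_r)$ along some sequence $r\to\infty$. By \eqref{eq:Lambda} and Montel's theorem, we may pass to a subsequence along which $\Lambda_r/\eps_r$ converges locally uniformly to an entire function $\Lambda$. By \eqref{eq:test} and \eqref{eq:low}, we have $\int\chi(\xi)\psi(\xi)\Lambda(\ii\xi)\,\dd\xi=0$ for all $\chi\in C_c^\infty(\RR)$. As $\psi$ has no zeros, $\Lambda\equiv0$. We derive a contradiction in each of the following two cases, which together are exhaustive.

\paragraph{Case 1: $m\ge2$ and $\eps_r=e^{-qr}$.}
This includes case (i) of the theorem. Choose $s_0>0$ with $\cosh^{1-k}s_0>0.95$. The pairs $(E,E')$ whose intersection is a $(k-q)$-flat meeting $B_{s_0}$ form a set of positive measure. For large $r$, such pairs satisfy $g_r(E),g_r(E')\ge0.9$ and $f_2(E,E')/\tau_r\gtrsim e^{\delta r}/\tau_r\asymp e^{-qr}$. For real $y\ge1$, all integrands in $Q_r(y)$ are non-negative. Using \eqref{eq:Lambda} for $\Lambda_r^0$, we find constants $c,C>0$ such that
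\[
\Lambda(y)\ge c\,(e^{0.9y}-1)^2-Cy^3e^{1.1y}\qquad\text{for all }y\ge1 .
\]
The right side is positive for large $y$, which contradicts $\Lambda\equiv0$.

\paragraph{Case 2: $m=1$ or $e^{-qr}=o(\eps_r)$.}
Now $\Lambda_r^0/\eps_r\to0$ locally uniformly, so the same holds for each Taylor coefficient. As $\gamma_r=O(\eps_r)$, this means that
\begin{align}
w_r+2\gamma_r\var Z&=o(\eps_r),\label{eq:c2}\\
\ell\gamma_r\int g^\ell\,\dd\mu-\int g^\ell(1-U_r^\ell)\,\dd\mu&=o(\eps_r)\qquad\text{for every }\ell\ge3.\label{eq:c3}
\end{align}
Suppose first that $\eps_r$ is $e^{-r}$ or $re^{-2r}$. Then \eqref{eq:c3} and Lemma \ref{lem:var}(a) give $\gamma_r=o(\eps_r)$. By \eqref{eq:c2} we get $w_r=o(\eps_r)$, which contradicts Lemma \ref{lem:var}(c).

Finally, suppose that $\eps_r=e^{-2r}$. Then $k\ge4$, and \eqref{eq:c3} and Lemma \ref{lem:var}(a) give
\[
\frac{x^2\gamma_r}{\alpha_k}\longrightarrow\frac{\int g^\ell\cosh^2s\,\dd\mu}{\int g^\ell\,\dd\mu}\qquad\text{for every }\ell\ge3 .
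\]
The left side does not depend on $\ell$. The right side exceeds $1$ for each $\ell$, and it tends to $1$ as $\ell\to\infty$, because $g$ is a strictly decreasing function of $s$. This is impossible.

Hence $\liminf_{r\to\infty}\dd_\diamondsuit(Y_r,Z)/\eps_r>0$ for both distances, and Theorem \ref{thm:NG} is proved.\qed

\end{document}
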